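\documentclass[onecolumn,amsmath,nofootinbib,amssymb]{revtex4}

\begin{document}

\title{Fixing the Logarithmic Entropy Correction of Dumb Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that thermal fluctuations add a logarithmic term to the entropy of a dumb hole, and that its coefficient $a$ could be used to test quantum gravity. This coefficient was left as a free parameter. We calculate it from the kinetic theory of hydrodynamic fluctuations, for the longitudinal modes of a slab of transonic fluid. The fluid may be charged, and its equation of state and temperature are arbitrary. We show that a horizon adds a term $\chi\ln L$ to the entropy of a slab of thickness $L$, where $\chi$ is an explicit function of one number fixed at the horizon. It decreases from $1/6$ for quantum fluctuations to $1/8$ for thermal fluctuations. These limits give $a=2/3$ and $a=3/4$, while a flow without a horizon has $a=1$. Mutual information across a horizon of surface gravity $\kappa$ is produced at the rate $\chi\kappa$, which extends the known zero-temperature rate $\kappa/6$ to all temperatures. For the second R\'enyi entropy, thermal and quantum fluctuations give exactly the same coefficient.
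\end{abstract}

\maketitle

To leading order, a black hole carries an entropy equal to a quarter of its horizon area \cite{BH}. The next term is usually logarithmic, and its coefficient contains microscopic information. Such a term has been found in loop quantum gravity \cite{KM}, from the Cardy formula \cite{Carlip}, from the Euclidean path integral \cite{Sen}, and from the entanglement of quantum fields across the horizon \cite{Solo}. Thermal fluctuations also produce a logarithm, which appears when one passes from the canonical ensemble to fixed energy \cite{DMB,GM}. In terms of the uncorrected entropy $s$ and the temperature $T$, the corrected entropy is commonly written as
\begin{equation}\label{ansatz}
s-\frac a2\ln(sT^2)+\cdots ,
\end{equation}
and equilibrium thermodynamics gives $a=1$.

These terms cannot be observed in astrophysical black holes. A fluid that accelerates through its speed of sound has a horizon for sound waves, and such a dumb hole can be made in a laboratory \cite{Unruh}. Pourhassan, Faizal and Capozziello \cite{PFC} therefore proposed measuring $a$ in a dumb hole. Appealing to the thermodynamic derivation of the Einstein equations \cite{Jacobson}, they argued that this thermal coefficient would predict the quantum coefficient of a real black hole. They assumed Eq.~(\ref{ansatz}) with $a$ undetermined, studied its consequences for an uncharged fluid, and left the charged case open.

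The entropy of dumb holes has been approached in several other ways. Logarithmic terms have been obtained by postulating a generalized uncertainty principle \cite{Anacleto}. Giovanazzi showed that, at zero temperature, a one-dimensional sonic horizon produces mutual information at the rate $\kappa/6$ \cite{Gio}. Recently, volume laws due to Hawking pairs have been found for the entanglement entropy \cite{GS} and the negativity \cite{CF}, and the holographic entropy of a narrow strip in a dumb hole has been computed \cite{Holo}. Mutual information has also been studied in fluctuating hydrodynamics with a temperature gradient \cite{KS}. For warm and dissipative horizons, the closest work is that of Adamek, Busch and Parentani \cite{ABP}, continued in Ref.~\cite{RP}. They found that redshifted modes leave the dissipative regime with an occupation number that does not depend on wave number. To our knowledge, the logarithmic term in the entropy of such a state has not been calculated.

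In this letter we calculate that term for charged and uncharged dumb holes at every temperature $T>0$. The physical input is the standard kinetic equation (\ref{kin}) for Gaussian fluctuations. From it we derive the entropy of a slab of fluid, with an error that is bounded uniformly in the thickness of the slab and in time. The main result is Eqs.~(\ref{main}) and (\ref{chi}). It gives the parameter $a$ in Eq.~(\ref{a}), and the mutual information across the horizon in Eq.~(\ref{MI}).

Following Ref.~\cite{Das}, we place the fluid in the background
\begin{equation}
ds^2=-dt^2+dz^2+R(z)^2d\Omega_2^2 ,
\end{equation}
with $\hbar=k_B=1$. The flow is smooth and steady. It has velocity $v(z)>0$, Lorentz factor $\gamma(z)$, sound speed $c(z)$ and temperature $T(z)$. We consider the longitudinal fluctuations, which are those averaged over the cross section. They consist of two sound branches and, in a charged fluid, a branch carrying the entropy per unit charge. Their velocities are
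\begin{equation}
V_\pm=\frac{v\pm c}{1\pm vc},\qquad V_q=v .
\end{equation}
The flow is a dumb hole if $V_-$ has a single zero, taken at $z=0$, with $\kappa=V_-'(0)>0$. The Hawking temperature is then $\kappa/2\pi$. The conformal fluid of Refs.~\cite{Das,PFC} is the special case $c=1/\sqrt3$, $v-v^3\propto R^{-2}$, in which $\kappa=\frac32v'(0)$.

Let $N_\pm(z,k,t)$ be the phonon occupation numbers at wave number $k$, and put $\nu_\pm=1+2N_\pm$. Let $\nu_q$ be the local power spectrum of the entropy per unit charge, multiplied by the charge density. Each of these is carried along rays and relaxes to local equilibrium,
\begin{equation}\label{kin}
\left(\partial_t+V_i\,\partial_z-V_i'\,k\,\partial_k\right)\nu_i=-2D_i(z)|k|^p\left(\nu_i-\nu_i^{\rm eq}\right),\qquad i=+,-,q,
\end{equation}
where $D_i>0$ and
\begin{equation}
\nu_\pm^{\rm eq}=\coth(b_\pm|k|),\qquad b_\pm=\frac{c}{2T\gamma(1\pm vc)},\qquad \nu_q^{\rm eq}=b_q(z)>0 .
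\end{equation}
For $p=2$ and $\coth x\to1/x$, these are the kinetic equations derived from fluctuating viscous hydrodynamics in Refs.~\cite{AMT,An1,An2}, restricted to wave vectors along the flow. With the Bose factor kept, the sound equations are the Boltzmann equations of weakly damped phonons in a local heat bath. We allow any damping exponent $p>1$.

Damping and redshift balance at the horizon on a length $\ell$. We define it, together with a dimensionless parameter $\beta$, by
\begin{equation}
\ell^{\,p}=\frac{2D_-(0)}{p\kappa},\qquad \beta=\frac{b_-(0)}{\ell}=\frac{\gamma c}{2T\ell}\bigg|_{z=0}.
\end{equation}
Fluctuations on this scale are thermal for $\beta\ll1$ and quantum for $\beta\gg1$. Equation (\ref{kin}) is the leading order in $\kappa\ell/c$ for linearized fluctuations. At this order the state is Gaussian and the branches are uncorrelated. The state is also translation invariant within a slab whose thickness is a fixed multiple of $\ell$. We work at this order throughout, so the limit $\kappa\ell/c\to0$ is taken before the slab is made thick or the time is made large.

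We start from local equilibrium at $t=0$, and include the steady state as $t=\infty$. The slab may be centered at any point of the flow. We divide it into an even number $n$ of cells, whose width is a fixed multiple of $\ell$ and is our unit of length. Below, $C$ and $O(1)$ denote bounds that may depend on the fluid, the position of the slab and the cell width, but not on $n$ or $t$. We write $f\asymp g$ if $f/g$ lies between two such positive constants.

To solve Eq.~(\ref{kin}), follow a ray backward from the slab for a time $t'$. Its wave number is $kg$, and its optical depth is $|k|^p\tau$, where
\begin{equation}
g=\exp\int_0^{t'}V_i'\,dt'',\qquad \tau=2\int_0^{t'}D_i\,g^p\,dt'' .
\end{equation}
Regard $B_\pm=b_\pm g$ and $B_q=b_q$ as functions of $\tau$ along the ray, and let $\tau_t$ be the value of $\tau$ at $t'=t$. Integrating Eq.~(\ref{kin}) along the ray, we find that the structure factors $y_\pm=|k|\nu_\pm$ and $y_q=\nu_q$ are
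\begin{equation}\label{sol}
y_\pm(k)=|k|\int_0^\infty\! du\,e^{-u}\coth\big(|k|B_\pm(\tau_u)\big),\qquad
y_q(k)=\int_0^\infty\! du\,e^{-u}B_q(\tau_u),\qquad \tau_u=\min\Big\{\frac{u}{|k|^p},\tau_t\Big\}.
\end{equation}

The rays of the $+$ and $q$ branches come from far upstream. We assume that the flow settles to a reservoir state there, in the following sense. For these two branches $\tau$ is unbounded, $B_i\asymp1$, and $|B_i(\tau)-B_i(\infty)|\le C\tau^{-\sigma}$ for some $0<\sigma<1$. This holds, for example, for the flow through the throat $R=\sqrt{z^2+z_0^2}$ of Ref.~\cite{Das}. Fix an exponent $0<\xi<\min\{1,p-1,p\sigma\}$. Then, for $i=+,q$,
\begin{equation}\label{reg}
\begin{aligned}
&y_i\le C(1+|k|),\qquad |y_i'|\le C(1+|k|^{-1})&&\text{for all }k\ne0,\\
&|y_i(k)-y_i(0)|\le C|k|^\xi,\qquad y_+-|k|\ge C^{-1},\qquad y_q\ge C^{-1}\quad&&\text{for }|k|\le\pi .
\end{aligned}
\end{equation}
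The bounds on $y_i$ follow from $0\le\coth x-1/x\le1$ and $|B_i(\tau_u)-B_i(\tau_t)|\le C|k|^{p\sigma}u^{-\sigma}$. For the derivative, take $k>0$ and substitute $u=k^p\tau$ in Eq.~(\ref{sol}). Differentiating the weight $k^pe^{-k^p\tau}$ multiplies it by $p(1-u)/k$, while the derivative of $k\coth(kB)$ lies between $0$ and $1$.

The rays of the $-$ branch behave differently. Traced backward from either side, they approach the horizon, with $z=O(e^{-\kappa t'})$. Hence $g$ is a constant times $e^{\kappa t'}$, and $\tau=\ell^pg^p$, both up to a relative error $O(e^{-\kappa t'})$. It follows that
\begin{equation}\label{Bminus}
B_-(\tau)=\beta\tau^{1/p}+O(1),\qquad B_-(\tau)\asymp1+\tau^{1/p},\qquad B_-(\tau_t)\asymp\frac1\eta,\qquad \eta\equiv e^{-\kappa t}.
\end{equation}
We define
\begin{equation}\label{nu}
\nu=\int_0^\infty du\,e^{-u}\coth\big(\beta u^{1/p}\big),
\end{equation}
which decreases from $\infty$ to $1$ as $\beta$ increases from $0$ to $\infty$. In place of Eq.~(\ref{reg}), we now have
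\begin{equation}\label{sing}
\begin{aligned}
&y_-\le C(|k|+\eta),\qquad |y_-'|\le C&&\text{for all }k\neq0,\\
&y_--|k|\ge C^{-1}(|k|+\eta),\qquad \big|y_--\nu|k|\big|\le C(\eta+|k|^{1+\xi})\quad&&\text{for }|k|\le\pi .
\end{aligned}
\end{equation}

To prove these four bounds, take $k>0$ and put $x=kB_-(\tau_u)$. By Eq.~(\ref{Bminus}), $x\asymp\min\{k+u^{1/p},k/\eta\}$. The first bound follows from $\coth x\le1+1/x$, since $u^{-1/p}$ is integrable at zero. For the second, differentiating as before gives a term between $0$ and $1$, plus $p\int du\,e^{-u}(1-u)\coth x$. We may subtract the constant $\coth(kB_-(\tau_t))$ from $\coth x$ without changing this integral. The difference vanishes for $u\ge k^p\tau_t$, and its modulus is at most $Cu^{-1/p}$ for smaller $u$. For the third bound, keep only $u\le1$ in the integral for $y_--k$. In that range $x\le C\min\{1,k/\eta\}$, and so $\coth x-1\ge1/(Cx)$.

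For the fourth bound, we first replace $t$ by $\infty$. This changes $x$ only for $u>k^p\tau_t$, where both its old and new values are at least $k/(C\eta)$. So $y_-$ changes by at most $C\eta$. At $t=\infty$ we have $x=\beta u^{1/p}+O(k)$. Since the derivative of $\coth x$ is bounded in modulus by $1/x^2$,
\begin{equation}
\big|\coth x-\coth(\beta u^{1/p})\big|\le\Big|\frac1x-\frac1{\beta u^{1/p}}\Big|\le\frac{Ck}{u^{1/p}(k+u^{1/p})}\le Ck^\xi u^{-(1+\xi)/p}.
\end{equation}
The last expression is integrable at zero because $1+\xi<p$. This proves Eq.~(\ref{sing}).

Thus, in the steady state, $y_-$ vanishes like $\nu|k|$ at long wavelengths. This is the vacuum structure factor multiplied by $\nu$. For a classical viscous fluid $\nu=\sqrt\pi/\beta$, in agreement with the high-temperature occupation number in Eq.~(40a) of Ref.~\cite{ABP}. The zero of $y_-$ is what produces the logarithm.

We now turn to the entropy. The observables are the amplitudes of each branch, smeared with the tent functions $\max\{0,1-|z-j|\}$, $j=1,\dots,n$, where $z$ is measured from the edge of the slab. We normalize the sound amplitudes so that, in Fourier space, the symmetrized correlator is $y_\pm$ and half the commutator is $\pm k$. The $q$ amplitudes commute. Let $T_n(\varphi)$ be the $n\times n$ Toeplitz matrix whose entries are the Fourier coefficients $\varphi_{j-l}$ of a periodic function $\varphi(\theta)$, and let $\mathcal D_n(\varphi)=\det T_n(\varphi)$. Write $\Gamma$ for the covariance matrix of the observables and $J$ for half their commutator matrix. Then $\Gamma-\lambda J$ is the direct sum of the matrices $T_n(\varphi_i)$, with
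\begin{equation}\label{symb}
\varphi_\pm(\theta)=\sum_{k\in\theta+2\pi\mathbb Z}w(k)\,[\,y_\pm(k)\mp\lambda k\,],\qquad
\varphi_q(\theta)=\sum_{k\in\theta+2\pi\mathbb Z}w(k)\,y_q(k),\qquad w(k)=\frac{\sin^4(k/2)}{(k/2)^4}.
\end{equation}
Since $\sum w(k)k=\sin\theta$, the sound blocks of $J$ are $\pm T_n(\sin\theta)$. For even $n$, each has a determinant of modulus $2^{-n}$.

Each sound branch therefore consists of $n/2$ oscillators, with symplectic eigenvalues $\mu_j\ge1$. Its block of $\Gamma-\lambda J$ has determinant $2^{-n}\prod_j(\mu_j^2-\lambda^2)$. An oscillator has second R\'enyi entropy $\ln\mu$, and von Neumann entropy \cite{Gauss}
\begin{equation}
\frac{\mu+1}2\ln\frac{\mu+1}2-\frac{\mu-1}2\ln\frac{\mu-1}2=1-\ln2+\frac12\int_0^1d\lambda\,\ln(\mu^2-\lambda^2).
\end{equation}
The $q$ branch contributes the entropy of a classical Gaussian distribution. So the entropy $S$ and the second R\'enyi entropy $S^{(2)}$ of the slab are
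\begin{equation}\label{S}
S=c_1n+\frac12\int_0^1d\lambda\,\ln\det(\Gamma-\lambda J),\qquad S^{(2)}=c_2n+\frac12\ln\det\Gamma ,
\end{equation}
where $c_1$ and $c_2$ are numerical constants. Toeplitz determinants were used in a similar way for spin chains in Ref.~\cite{JK}. The advantage of Eq.~(\ref{S}) is that it contains only nonnegative symbols. All the estimates below are uniform in $0\le\lambda\le1$.

We use two known results on Toeplitz determinants. For a real function $W$, put $\|W\|^2=\sum_{j\ge1}j|W_j|^2$, and let $\|W\|_2$ be the $L^2$ norm with measure $d\theta/2\pi$. If $W$ and $e^W$ are integrable, the theorems of Szeg\H{o} and Ibragimov \cite{Simon} give
\begin{equation}\label{szego}
\frac{\mathcal D_n(e^W)}{\mathcal D_{n-1}(e^W)}\ge e^{W_0},\qquad 0\le\ln\mathcal D_n(e^W)-nW_0\le\|W\|^2 .
\end{equation}
If $W$ is Lipschitz, the identity of Geronimo, Case, Borodin and Okounkov \cite{BO} states that
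\begin{equation}\label{BO}
\mathcal D_n(e^W)=e^{nW_0+\|W\|^2}\det(1-HH^\dagger),\qquad H_{jl}=h_{n+j+l+1}\quad(j,l\ge0).
\end{equation}
Here $h=\exp\big(\sum_{j<0}W_je^{ij\theta}-\sum_{j>0}W_je^{ij\theta}\big)$. This function has modulus one, so $\|h'\|_2=\|W'\|_2$. Using $j-n\le j^2/4n$, we get
\begin{equation}\label{trace}
{\rm Tr}\,HH^\dagger=\sum_{j>n}(j-n)|h_j|^2\le\frac{\|W'\|_2^2}{4n}.
\end{equation}

We also need an elementary bound on $\|\cdot\|$. Let $0\le\rho\le2$, and let $G$ be real, continuous and periodic, and locally Lipschitz away from $\theta=0$. Then, uniformly in $\rho$,
\begin{equation}\label{dyadic}
|G|\le C\Big(|\theta|^\xi+\frac{\rho}{|\theta|+\rho}\Big),\quad |G'|\le\frac C{|\theta|+\rho}\quad(0<|\theta|\le\pi)\qquad\Longrightarrow\qquad\|G\|=O(1).
\end{equation}
To see this, split $G$ with a dyadic partition of unity. This gives pieces $F$ supported where $|\theta|\asymp d$, for $d=2^{-l}\pi\ge\rho$. If $\rho>0$, there is one more piece supported in $|\theta|\le C\rho$, for which we put $d=\rho$. Each piece has $|F|\le C(d^\xi+\rho/d)$ and $|F'|\le C/d$, on a set of length at most $Cd$. The Cauchy--Schwarz inequality gives $\|F\|^2\le\|F\|_2\|F'\|_2\le C(d^\xi+\rho/d)$. The sum of the norms $\|F\|$ is therefore bounded by two convergent geometric series.

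By Eq.~(\ref{reg}), the symbols $\varphi_+$ and $\varphi_q$ are bounded above and below, and $G=\ln\varphi_i-\ln\varphi_i(0)$ satisfies the conditions in Eq.~(\ref{dyadic}) with $\rho=0$. So Eq.~(\ref{szego}) shows that these two branches contribute only a term linear in $n$ and a bounded remainder.

For the $-$ branch, every term in the sum (\ref{symb}) is nonnegative, and the terms with $k\ne\theta$ add up to $O(\theta^4)$. By Eq.~(\ref{sing}), there is a constant $M\ge1$ such that $\varphi=\varphi_-$ obeys
\begin{equation}\label{hyp}
\frac{|\theta|+\eta}M\le\varphi\le M(|\theta|+\eta),\qquad|\varphi'|\le M,\qquad
\big|\varphi-(\nu\pm\lambda)|\theta|\big|\le M(\eta+|\theta|^{1+\xi})
\end{equation}
for $0<\pm\theta\le\pi$. We shall show that this implies
\begin{equation}\label{FH}
\ln\mathcal D_n(\varphi)=n\int_{-\pi}^\pi\frac{d\theta}{2\pi}\ln\varphi+\frac{1+\vartheta^2}4\ln m+O(1),\qquad
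\vartheta=\frac1\pi\ln\frac{\nu+\lambda}{\nu-\lambda},\qquad m=\min\{n,e^{\kappa t}\}.
\end{equation}
At $t=\infty$ the coefficient is the Fisher--Hartwig exponent \cite{DIK}, and uniform asymptotics are known for an analytic family of symbols with an emerging singularity \cite{CIK}. Our symbols need not belong to that family, so we give a direct proof in three steps.

The first step is to fill in the zero. Put $\psi=\varphi+\max\{0,\delta-|\theta|\}$, $W=\ln\psi$ and $\rho=\eta+\delta$. Then $\psi\ge(|\theta|+\rho)/2M$ and $|\psi'|\le M+1$. Hence $\|W'\|_2^2\le C_0/\delta$, where $C_0$ depends only on $M$. We choose $\delta=C_0/n$, so that $\rho\asymp1/m$. We may assume $n\ge C_0$, because smaller $n$ only affect the $O(1)$ term. By Eq.~(\ref{trace}), the last determinant in Eq.~(\ref{BO}) lies between $3/4$ and $1$. Therefore
\begin{equation}\label{step1}
\ln\mathcal D_n(\psi)=nW_0+\|W\|^2+O(1).
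\end{equation}

The second step is to compare $\psi$ with $\varphi$. A polynomial $P(e^{i\theta})$ of degree less than $n$ with $\|P\|_2=1$ satisfies $|P|^2\le n$. So at least half of the weight of $|P|^2$ lies in $|\theta|\ge\pi/2n$, and
\begin{equation}\label{gap}
T_n(\varphi)\ge\frac1{2Mn}.
\end{equation}
It follows that
\begin{equation}\label{step2}
0\le\ln\frac{\mathcal D_n(\psi)}{\mathcal D_n(\varphi)}\le{\rm Tr}\big[T_n(\varphi)^{-1}T_n(\psi-\varphi)\big]\le\frac{Mn^2\delta^2}{\pi},\qquad
0\le n\int_{-\pi}^{\pi}\!d\theta\,\ln\frac\psi\varphi\le n\int_{-\delta}^\delta\! d\theta\,\ln\Big(1+\frac{M\delta}{|\theta|}\Big).
\end{equation}
Both upper bounds are $O(1)$, because $n\delta=C_0$.

The third step is to evaluate $\|W\|^2$. Put $r=1/(1+\rho)$ and $\zeta=1+i\vartheta$, and write
\begin{equation}
W=\tfrac12\ln(\nu^2-\lambda^2)+U+G,\qquad U={\rm Re}\big[\zeta\ln(1-re^{i\theta})\big],\qquad U_j=-\frac{\zeta r^j}{2j}\quad(j\ge1).
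\end{equation}
Since $\psi\asymp|1-re^{i\theta}|\asymp|\theta|+\rho$, the remainder $G$ is bounded and $|G'|\le C/(|\theta|+\rho)$. For $\pm\theta\ge\rho$, we have
\begin{equation}
U=\ln|\theta|\pm\frac{\pi\vartheta}2+O\Big(\frac\rho{|\theta|}+|\theta|\Big),\qquad
W=\ln|\theta|+\ln(\nu\pm\lambda)+O\Big(\frac\rho{|\theta|}+|\theta|^\xi\Big).
\end{equation}
The leading terms cancel in $G$ by the choice of $\vartheta$. So Eq.~(\ref{dyadic}) applies, and $\|G\|=O(1)$. The same bound on $|G|$ controls the cross term,
\begin{equation}
2\,{\rm Re}\sum_{j\ge1}jU_j\overline{G_j}=-{\rm Re}\Big[\zeta\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,G(\theta)\,\frac{re^{i\theta}}{1-re^{i\theta}}\Big]=O(1).
\end{equation}
Finally, $\|U\|^2=-\frac14|\zeta|^2\ln(1-r^2)=\frac14(1+\vartheta^2)\ln m+O(1)$. Together with Eqs.~(\ref{step1}) and (\ref{step2}), this proves Eq.~(\ref{FH}).

Inserting Eq.~(\ref{FH}) into Eq.~(\ref{S}), we obtain the corrected entropies,
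\begin{equation}\label{main}
S=n\,s_1(t)+\chi\,\ln\min\{n,e^{\kappa t}\}+O(1),\qquad
S^{(2)}=n\,s_2(t)+\frac18\ln\min\{n,e^{\kappa t}\}+O(1).
\end{equation}
Here $s_1=c_1+\frac1{4\pi}\sum_i\int_0^1d\lambda\int_{-\pi}^{\pi} d\theta\ln\varphi_i$ is the entropy per cell, and $s_2$ is the same expression with $c_2$ and $\lambda=0$. The logarithmic coefficient is
\begin{equation}\label{chi}
\chi=\frac18+\frac1{8\pi^2}\int_0^1d\lambda\,\ln^2\frac{\nu+\lambda}{\nu-\lambda}.
\end{equation}
The equation of state, the charge, the transport coefficients and the profile $R(z)$ enter $\chi$ only through the number $\nu$ of Eq.~(\ref{nu}). The position of the slab does not enter $\chi$, so the slab can lie entirely outside the dumb hole. Now suppose that the flow is subsonic everywhere, with a reservoir at each end. Then the $-$ branch obeys the same bounds (\ref{reg}) as the $+$ branch, and the logarithms in Eq.~(\ref{main}) are absent. They are therefore a signature of the horizon.

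The function $\chi(\nu)$ is strictly decreasing, and we can examine its two limits. In the quantum limit $\beta\to\infty$, we have $\nu\to1$. The substitution $\lambda=\tanh x$ turns the integral in Eq.~(\ref{chi}) into $4\int_0^\infty x^2\,{\rm sech}^2x\,dx=\pi^2/3$, so $\chi\to1/6$. This is the vacuum coefficient of one chiral boson \cite{HLW,CC}, and provides an independent check of the calculation. In the thermal limit $\beta\to0$,
\begin{equation}
\chi=\frac18+\frac1{6\pi^2\nu^2}+O(\nu^{-4}).
\end{equation}
In a strictly classical fluid, $\coth x$ is replaced by $1/x$ and $J$ by zero. The same proof applies with $\lambda=0$, and with $y_\pm$ in place of $y_\pm-|k|$ in the lower bounds. It gives exactly $\chi=1/8$.

In the classical case, this is also the correction to the Gibbs entropy of the whole slab, provided that the unresolved degrees of freedom are in equilibrium at given values of our observables. The Gibbs entropy is then the local equilibrium entropy minus the relative entropy
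\begin{equation}
-S+\tfrac12\ln\det(2\pi\Gamma_{\rm eq})+\tfrac12{\rm Tr}\,(\Gamma_{\rm eq}^{-1}\Gamma).
\end{equation}
Each block of the equilibrium covariance $\Gamma_{\rm eq}$ is proportional to $T_n(2+\cos\theta)$. The inverse of this matrix differs from $T_n(1/(2+\cos\theta))$, whose entries decay exponentially away from the diagonal, by a bounded matrix of rank two. So the last two terms are linear in $n$ up to $O(1)$, and they do not change the logarithm.

We can now determine $a$. Equation (\ref{ansatz}) refers to fixed energy, so we measure the energy of the slab with a Gaussian resolution $\Delta$ that is independent of $n$. The linearized energy is $e^TX$, where $X$ is the vector of observables and $e$ is constant within each branch. Its $+$ component is nonzero, because such a wave has $\delta T^{00}=\gamma^2(1+vc)^2\delta\epsilon$, where $\epsilon$ is the proper energy density. Since $\varphi_+$ is bounded below and all the symbols are bounded above, the energy variance $\Sigma=e^T\Gamma e$ satisfies $\Sigma\asymp n$. For the outcome $E$, the measurement operator is proportional to $\exp[-(e^TX-E)^2/4\Delta^2]$. It multiplies the Wigner function by a Gaussian in $e^TX$ and broadens it in the conjugate direction. The new covariance does not depend on $E$, and is
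\begin{equation}
\Gamma'=\Gamma-\frac{(\Gamma e)(\Gamma e)^\dagger}{\Sigma+\Delta^2}+\frac{(Je)(Je)^\dagger}{\Delta^2}.
\end{equation}

Put $A=\Gamma-\lambda J$ and $Q=(Je)^\dagger A^{-1}Je\ge0$. From $\Gamma e=Ae+\lambda Je$ and $e^TJe=0$, we get $(\Gamma e)^\dagger A^{-1}\Gamma e=\Sigma+\lambda^2Q$ and $(\Gamma e)^\dagger A^{-1}Je=\lambda Q$. The formula for a rank-two change of a determinant then gives
\begin{equation}
\frac{\det(\Gamma'-\lambda J)}{\det A}
=\Big(1-\frac{\Sigma+\lambda^2Q}{\Sigma+\Delta^2}\Big)\Big(1+\frac Q{\Delta^2}\Big)+\frac{\lambda^2Q^2}{(\Sigma+\Delta^2)\Delta^2}
=\frac{\Delta^2+(1-\lambda^2)Q}{\Sigma+\Delta^2}.
\end{equation}
The vector $Je$ is bounded, and it vanishes except in the first and last cells. By Eq.~(\ref{szego}), the corresponding diagonal entries of $T_n(\varphi_\pm)^{-1}$ are $\mathcal D_{n-1}/\mathcal D_n\le C$. Hence $Q=O(1)$, and Eq.~(\ref{S}) shows that fixing the energy lowers the entropy by $\frac12\ln n+O(1)$.

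In the steady state, the logarithmic term at fixed energy is therefore $-(\frac12-\chi)\ln n$. At fixed temperature and cross section, the uncorrected entropy $s$ of the slab is proportional to $n$. Comparing with Eq.~(\ref{ansatz}), we find
\begin{equation}\label{a}
a=1-2\chi=\frac34-\frac1{4\pi^2}\int_0^1d\lambda\,\ln^2\frac{\nu+\lambda}{\nu-\lambda}.
\end{equation}
Thus $a=3/4$ for thermal fluctuations, and $a\to2/3$ for quantum fluctuations, whether or not the dumb hole is charged. Without a horizon, the same calculation returns the equilibrium value $a=1$.

We can also obtain the mutual information between the inside and the outside. Take $2n+1$ cells centered on the horizon, and discard the middle observable of each branch. The remaining observables form two commuting sets, one on each side. For each branch, the determinant in Eq.~(\ref{S}) for their union is $Z_i\,\mathcal D_{2n+1}(\varphi_i)$, where $Z_i$ is the central diagonal entry of $T_{2n+1}(\varphi_i)^{-1}$. We have $Z_+\asymp Z_q\asymp1$, because these symbols are bounded above and below. We claim that $Z_-\asymp\ln m$ for $m\ge2$.

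For the upper bound, Eq.~(\ref{gap}) and $\psi-\varphi\le\delta$ give $T_{2n+1}(\psi)\le C\,T_{2n+1}(\varphi)$. The Schur complement formula gives $T_{2n+1}(\psi)^{-1}\le T_{2n+1}(1/\psi)$. So $Z_-\le C\int d\theta/\psi\le C\ln m$. For the lower bound, let $P$ be the sum of the Fej\'er kernels $\sum_{|j|<N}(1-|j|/N)e^{ij\theta}$ over the powers of two $N\le m$. Each kernel lies between $0$ and $\min\{N,\pi^2/N\theta^2\}$. Hence $P\le C\min\{m,1/|\theta|\}$, while its central coefficient is $P_0\asymp\ln m$. Since $\eta\le1/m$, we have $\int d\theta\,\varphi P^2\le C\ln m$. The Cauchy--Schwarz inequality now gives $Z_-\ge2\pi P_0^2/\int d\theta\,\varphi P^2\ge C^{-1}\ln m$, as claimed.

The terms linear in $n$ cancel in the mutual information, and we are left with
\begin{equation}\label{MI}
I=S_{\rm in}+S_{\rm out}-S_{\rm in\,\cup\,out}=\chi\ln m-\frac12\ln\ln m+O(1).
\end{equation}
A double logarithm of this kind is known for the vacuum of the chiral boson \cite{ACHP}. For $2\le e^{\kappa t}\le n$, Eq.~(\ref{MI}) reads $I=\chi\kappa t-\frac12\ln(\kappa t)+O(1)$. In the quantum limit the rate is $\kappa/6$, the value found in Ref.~\cite{Gio}. Heating the fluid lowers this rate, but never below $\kappa/8$, which is the rate for a classical viscous dumb hole.

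\vspace{3mm}

To summarize, we have calculated the logarithmic correction to the entropy of a slab of a dumb hole, for arbitrary charge, equation of state and temperature. The result shows to what extent thermal fluctuations can stand in for quantum fluctuations, as was suggested in Ref.~\cite{PFC}. For a classical Gaussian distribution, all R\'enyi entropies differ by terms linear in $n$, so a classical dumb hole has the coefficient $1/8$ at every order. The vacuum of a chiral boson has the coefficient $(1+1/\alpha)/12$ at order $\alpha$ \cite{CC}. The two agree at $\alpha=2$ and at no other order. The reason is that the second R\'enyi entropy of a Gaussian state equals the Shannon entropy of its Wigner function, up to a constant per mode \cite{AGS,Haas}, and the horizon turns thermal noise into a rescaled copy of the vacuum Wigner function. For the von Neumann entropy, the thermal value of $\chi$ is three quarters of the quantum value. Moreover, every classical fluid considered here gives $a=3/4$, whatever its microscopic constitution or gravity dual. A measurement of this coefficient would test the state of the horizon modes, but it could not distinguish between theories of quantum gravity.

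Our results concern Gaussian longitudinal fluctuations, to leading order in $\kappa\ell/c$, and the logarithm is that of the thickness of the slab. We have not calculated the dependence on the horizon area, which requires a sum over transverse modes. It would be interesting to carry out that sum in future work. It would also be interesting to treat slabs as thick as $c/\kappa$, where backscattering couples the two sound branches, and linear damping, $p=1$, for which the integral (\ref{nu}) diverges.

\end{document}
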